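# Sharp Minimax Rates for Learning Distributions under All Sobolev Adversarial Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to constant factors, the minimax risk of learning a distribution on $[0,1]^d$ whose density lies in a Sobolev ball of $W^{\alpha,p}$, under the adversarial loss induced by the unit ball of $W^{\beta,q}$. The result covers all $\alpha,\beta\ge0$ and all $1\le p,q\le\infty$, including every boundary case. Earlier general results assumed $\alpha\ge d/p$ and left logarithmic gaps. For $\alpha<d/p$, where densities may be unbounded, a different polynomial rate appears, and $\beta>d/2$ no longer guarantees the parametric rate. At the critical smoothness $\beta=d/2$ we find the exact power of the logarithm. The hardest case is $q=1$: for bounded densities the rate is $(\log n)^{3/4}/\sqrt n$ in the plane, and $\sqrt{\log n/n}$ in every other dimension. The main tools are a pointwise oracle inequality for thresholding that loses no logarithm, and a sharp bound on the Gaussian width of the unit ball of $W^{d/2,1}$.

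## 1 Introduction

A Generative Adversarial Network (GAN) fits a distribution by making it hard to tell apart from the data (Goodfellow et al., 2014; Arjovsky et al., 2017). Given a symmetric class $\mathcal F$ of discriminators, the fit of $\mu$ to a target $\nu$ is measured by the integral probability metric (IPM)
$$d_{\mathcal F}(\mu,\nu)=\sup_{\phi\in\mathcal F}\int\phi\,d(\mu-\nu).$$
Sobolev balls $\mathcal F\subset W^{\beta,q}$ give, up to constants, most of the familiar losses: total variation $(\beta=0,\ q=\infty)$, the $L^r$ distances $(\beta=0)$, Wasserstein-1 $(\beta=1,\ q=\infty)$, Sobolev and kernel discrepancies $(q=2)$, and Kolmogorov–Smirnov $(d=\beta=q=1)$.

Liang (2021) asked how well $\nu$ can be learned in such a metric from $n$ samples. For densities in $W^{\alpha,2}$ and discriminators in $W^{\beta,2}$, the main theorem of that paper gives the minimax rate
$$n^{-\frac{\alpha+\beta}{2\alpha+d}}\vee n^{-\frac12},\tag{1.1}$$
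in a sense that identifies the power of $n$; see also Singh et al. (2018). Uppal, Singh and Póczos (2019) allowed general integrability indices on the Besov scale, assuming $\alpha\ge d/p$, and matched upper and lower bounds up to logarithms. We answer the two questions that this leaves.

1. What is the optimal rate when the smoothness is too low to make the density bounded?
2. Which logarithmic factors belong to the problem, and what are their exact powers?

### 1.1 Contributions and Organization

*Roadmap of results.* Theorem 1 gives one formula for the minimax risk of every pair of Sobolev classes. Table 1 places it among earlier results.

| Regime | Known before | This paper |
|---|---|---|
| $\alpha>d/p$ | general losses, up to logarithms | exact order |
| $\alpha=d/p$ | power of $n$ | exact order, with a logarithm depending on $p$ |
| $\alpha<d/p$ | particular losses | exact order for all losses |
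| $\beta=d/2$ | exact order for Wasserstein-1, $d=2$ | exact order for all $d$ and $q$ |

*Table 1: Roadmap of results. References are given in Remark 2.*

*Organization.* Section 2 states the results, and Section 3 discusses what remains open. Section 4 contains the main proofs. Appendix A proves the corollaries and collects the supporting lemmas.

### 1.2 Preliminaries

Let $\Omega=[0,1]^d$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on fixed parameters such as $d,\alpha,p,\beta,q,R$. We write $A\asymp B$ if also $B\lesssim A$. This notation hides no logarithms.

**Definition 1 (Sobolev class).** For integer $\alpha\ge0$ and $1\le p\le\infty$, $W^{\alpha,p}$ consists of the functions on $\Omega$ whose weak derivatives of order at most $\alpha$ are in $L^p$. For non-integer $\alpha$, it is the restriction to $\Omega$ of the Bessel potential space $H^{\alpha,p}(\mathbb R^d)$ if $1<p<\infty$, of the Hölder space $B^\alpha_{\infty,\infty}$ if $p=\infty$, and of the Slobodeckij space $B^\alpha_{1,1}$ if $p=1$.

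Fix $R>\|1\|_{W^{\alpha,p}}$, so that the uniform density is interior to the ball. Let $\mathcal G$ be the set of distributions $\nu$ whose density $f$ satisfies $\|f\|_{W^{\alpha,p}}\le R$. Let
$$\mathcal F=\{\phi\in C^\infty(\Omega):\|\phi\|_{W^{\beta,q}}\le1\},\qquad \|h\|_*=\sup_{\phi\in\mathcal F}\int\phi\,dh .$$
Taking $\phi$ smooth makes $\|h\|_*\in[0,\infty]$ meaningful for every finite signed measure $h$. We identify measures with their densities. The minimax risk is
$$\mathfrak R_n=\inf_{\widetilde\nu_n}\sup_{\nu\in\mathcal G}\mathbb E\,d_{\mathcal F}(\widetilde\nu_n,\nu),$$
where $\widetilde\nu_n$ is any signed measure computed from i.i.d. $X_1,\dots,X_n\sim\nu$. The empirical distribution is $\widehat\nu^n$. Throughout,
$$a=\frac\alpha d,\qquad b=\frac\beta d,\qquad \frac1r=1-\frac1q,\qquad s=a-\frac1p,\qquad \tau=s+b+\frac1r .$$

We use the piecewise polynomial basis of Alpert (1993). "Polynomial" means of degree at most a fixed integer larger than $\alpha\vee\beta$. Let $\mathcal D_j$ be the partition of $\Omega$ into $N_j=2^{jd}$ dyadic cubes. For $Q\in\mathcal D_j$, consider the functions supported on $Q$ that are polynomial on each child of $Q$ and, if $j\ge1$, orthogonal to the polynomials on $Q$. Let the vector $\psi_Q$ list a basis of this space that is orthonormal for $dx/|Q|$. By scaling, $|\psi_Q|\le C_\psi$. Put
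$$\theta_Q(h)=\frac1{|Q|}\int\psi_Q\,dh,\qquad h_j=\sum_{Q\in\mathcal D_j}|\theta_Q(h)|\mathbf 1_Q,\qquad P_Jh=\sum_{j<J}\sum_{Q\in\mathcal D_j}\theta_Q(h)\cdot\psi_Q .$$
For $J\ge1$, $P_J$ is the orthogonal projection onto the piecewise polynomials on $\mathcal D_J$. We write $\bar f_j$ for the function that equals the average of $f$ on each cube of $\mathcal D_j$.

## 2 The Adversarial Framework

### 2.1 Minimax Optimal Rates

Define the dense and sparse exponents
$$\rho_1=\frac{\alpha+\beta}{2\alpha+d},\qquad 
\rho_2=\begin{cases}\tau/(1+2s),&s\ge0,\\ \tau/(1+s),&-1<s<0,\\ \infty,&s=-1,\end{cases}$$
and the logarithmic exponents
$$\lambda=\begin{cases}0,&s<0,\\ 2-1/p,&s=0,\ p<\infty,\\ 1,&\text{otherwise},\end{cases}
\qquad
\kappa=\begin{cases}0,&\beta\ne d/2,\\ 1,&\beta=d/2,\ q=\infty,\ d\text{ odd},\\ 1/4+\lambda/2,&\beta=d/2,\ q=1,\ d=2,\\ 1/2,&\text{otherwise}.\end{cases}$$

**Theorem 1 (Minimax optimal rates, all Sobolev classes).** *Let $d\ge1$, $\alpha,\beta\ge0$ and $1\le p,q\le\infty$.*

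*(i) If $\alpha+\beta>0$ and $\tau>0$, then for $n\ge3$, with the convention $n^{-\infty}=0$,*
$$\mathfrak R_n\;\asymp\; n^{-\rho_1}\ \vee\ \Big(\frac{(\log n)^\lambda}{n}\Big)^{\rho_2}\ \vee\ \frac{(\log n)^\kappa}{\sqrt n}.\tag{2.1}$$

*(ii) Otherwise $\inf_n\mathfrak R_n>0$, with the single exception $(\alpha,p,\beta,q)=(0,1,d,1)$, where $\mathfrak R_n\asymp n^{-1/2}$.*

**Remark 1.** For $p=q=2$, formula (2.1) reduces to (1.1), except at $\beta=d/2$, where the risk is of order $\sqrt{\log n/n}$ for every $\alpha$.

For $s<0$, the denominator of the sparse exponent changes from $1+2s$ to $1+s$, and its logarithm disappears. This term can dominate even when $\beta>d/2$. For example, square-integrable densities in $d=3$ are learned against $W^{2,1}$ at the rate $n^{-1/3}$.

The logarithms from the two critical smoothness levels can compound. In $d=2$, against $W^{1,1}$, bounded densities give $(\log n)^{3/4}/\sqrt n$, while densities in $W^{1,2}$ give $\log n/\sqrt n$.

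**Remark 2 (Relations to the literature).** The closest general result is that of Uppal, Singh and Póczos (2019), who found the three powers of $n$ for $s\ge0$ and $r\ge p$. For $\beta=0$ and $s>0$, the dense and sparse regimes are classical (Donoho et al., 1996; Nemirovski, 2000).

Birgé (2014) and Lepski and Willer (2017) consider unbounded densities under $L^r$ losses. Our two-point lower bound for $s<0$ is Birgé's construction, adapted to the present loss.

For Wasserstein-1 in the plane, Niles-Weed and Berthet (2022) left a logarithmic gap. Divol (2022) obtained the upper bound $\sqrt{\log n/n}$ on surfaces, and Park, Moon and Kim (2026) proved the matching minimax lower bound. That case of Theorem 1 is theirs. The logarithm goes back to Ajtai, Komlós and Tusnády (1984). For Hölder classes, Stéphanovitch, Aamari and Levrard (2024) show that GANs attain (1.1) up to logarithms.

The case $\beta=d/2$, $q=1$ rests on the following result. Let $\xi$ be Gaussian white noise on $\mathbb R^d$.

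**Theorem 2 (Gaussian width at the endpoint).** *Let $\beta=d/2$ and $q=1$. For $J\ge1$,*
$$\Gamma_J:=\mathbb E\sup_{\phi\in\mathcal F}\xi(P_J\phi)\asymp\begin{cases}J^{3/4},&d=2,\\ J^{1/2},&d\ne2.\end{cases}$$

Odd dimensions are elementary. The planar exponent is that of Leighton and Shor (1989), which we use in the form given by Ding and Wirth (2023). The new part is even $d\ge4$. There we replace the noise at each scale by vector fields orthogonal to the gradient of a coarser version of the test function. The use of orthogonal increments is borrowed from Uchiyama's (1982) decomposition of BMO.

The same proofs sharpen and extend the known rates on the Besov scale.

**Corollary 3 (Besov classes).** *Replace $W^{\alpha,p}$ and $W^{\beta,q}$ by $B^\alpha_{p,u}$ and $B^\beta_{q,v}$, where $\alpha,\beta,\tau>0$ and $1\le u,v\le\infty$. If $s\ne0$ and exactly one of $\rho_1,\rho_2,1/2$ attains their minimum, then (2.1) holds. In the other cases it holds up to a factor $n^{o(1)}$.*

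### 2.2 Oracle Inequality and Regularization

The upper bounds in Theorem 1(i) are attained by the thresholded empirical distribution
$$\widetilde\nu_n=\sum_{j<J}\sum_{Q\in\mathcal D_j}\theta_Q(\widehat\nu^n)\cdot\psi_Q\;\mathbf 1\{|\theta_Q(\widehat\nu^n)|>2t_j\},\tag{2.2}$$
with deterministic $J$ and $t_j$. Estimators of this type are due to Donoho et al. (1996), and Delyon and Juditsky (1996) used level-dependent thresholds to remove logarithms. For an unbounded density the noise level varies across $\Omega$. Even so, inequality (4.10) below shows that one threshold per level balances bias and noise at every point.

Used as the plug-in of a GAN, (2.2) gives the following guarantee.

**Corollary 4 (Misspecified generators).** *In the setting of Theorem 1(i), let $\mathcal D_G$ be any class of distributions. Let $\widetilde\mu_n\in\mathcal D_G$ be a measurable choice that minimizes $d_{\mathcal F}(\cdot,\widetilde\nu_n)$ to within $1/n$. Then for every $\nu\in\mathcal G$,*
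$$\mathbb E\,d_{\mathcal F}(\widetilde\mu_n,\nu)\le\inf_{\mu\in\mathcal D_G}d_{\mathcal F}(\mu,\nu)+C\,\mathfrak R_n .$$
*In particular, the rate (2.1) is attained by an estimator with values in $\mathcal G$.*

## 3 Discussions and Future Work

Theorem 1 leaves no gap in the dependence on $n$ for Sobolev classes on the cube. Three related questions are not addressed.

First, the estimator is tuned using the parameters of the two classes. We do not know whether one estimator attains (2.1) for all parameters at once. Second, on the boundaries excluded in Corollary 3, the Besov indices $u,v$ can affect the logarithms, and we have not computed them. Third, Corollary 4 is a statistical statement, and it assumes that the adversarial optimization can be carried out.

## 4 Proof of Main Results

We write $L=\log n$ and assume that $n$ is large. This suffices because $\mathfrak R_n$ is non-increasing in $n$, and in case (i) $\mathcal G$ has finite diameter by (4.3) below. For a random function $Y$ on $\Omega$, put $[\![Y]\!]_k=(\mathbb E\int|Y|^k)^{1/k}$.

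### 4.1 Basic Inequalities

For a sequence $u=(u_j)$ of nonnegative functions, define
$$\mathcal L(u)=\sup_{\phi\in\mathcal F}\sum_j\int u_j\phi_j .$$
This functional is monotone and subadditive. Since $P_J\phi\to\phi$ uniformly, $\|h\|_*\le\mathcal L((h_j))$. Hölder's inequality and Lemma 8(a,b) give
$$\mathcal L(u)\lesssim\sum_jN_j^{-b}\|u_j\|_r,\tag{4.1}$$
$$\mathcal L(u)\lesssim\Big\|\sum_jN_j^{-b}u_j\Big\|_r\qquad\text{if }q>1.\tag{4.2}$$
A function $g$ that is constant on the cubes of $\mathcal D_j$ satisfies $\|g\|_l\le N_j^{1/k-1/l}\|g\|_k$ for $k\le l$. With Lemma 8(a), this gives, for $f\in\mathcal G$,
$$N_j^{-b}\|f_j\|_r\lesssim N_j^{-\min(a+b,\tau)} .\tag{4.3}$$

The next lemma uses Hedberg's (1972) pointwise method of interpolation.

**Lemma 5 (Small coefficients).** *Let $p<r<\infty$, $a+b>0$ and $(\alpha,p)\ne(0,1)$. Put $\vartheta=(ap+br)/(r-p)$ and $t_j=\varepsilon N_j^{\vartheta}$, where $\varepsilon>0$. Then $\mathcal L((f_j\wedge t_j))\lesssim\varepsilon^{1-p/r}$ for $f\in\mathcal G$.*

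*Proof.* Let $u_j\ge0$ and $G=\sup_jN_j^au_j$. We have $\vartheta>b$ and $(a+b)/(\vartheta+a)=1-p/r$. Summing two geometric series gives
$$\sum_jN_j^{-b}(u_j\wedge t_j)\le\sum_j\min\big(GN_j^{-a-b},\ \varepsilon N_j^{\vartheta-b}\big)\lesssim G^{p/r}\varepsilon^{1-p/r}.$$
By (4.2), $\mathcal L((u_j\wedge t_j))\lesssim\varepsilon^{1-p/r}$ whenever $\|G\|_p\lesssim1$. By Lemma 8(b,d) this applies to $u_j=f_j$, unless $p=1$ and $\alpha$ is a positive integer.

In that case put $u_j^{(i)}=2^{-i}t_j\mathbf 1\{f_j>2^{-i}t_j\}$, so that $f_j\wedge t_j\le2\sum_{i\ge1}u^{(i)}_j$. Lemma 8(e), with $\gamma=1-a-\vartheta<1-1/d$, gives $\int\sum_jN_j^au_j^{(i)}\lesssim1$. The first part, with $2^{-i}\varepsilon$ in place of $\varepsilon$, yields $\mathcal L(u^{(i)})\lesssim(2^{-i}\varepsilon)^{1-p/r}$. Sum over $i$. ∎

**Lemma 6 (Critical summation).** *Let $b=1/2$ and $q>1$. Suppose that $[\![u_j]\!]_{r\vee2}\lesssim\sqrt{N_j/n}$, and that $u_j=0$ for $j>CL$. Then $\mathbb E\mathcal L(u)\lesssim L^\kappa/\sqrt n$.*

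*Proof.* If $q=\infty$ and $d$ is odd, use (4.1). Otherwise Lemma 8(c) bounds $(\sum_jN_j\phi_j^2)^{1/2}$ in $L^{q\wedge2}$. For $q=\infty$ this uses $W^{\beta,\infty}\subset W^{\beta,2}$, which holds because $\beta$ is an integer. The Cauchy–Schwarz, Hölder and Minkowski inequalities then give
$$\mathbb E\mathcal L(u)\lesssim\Big(\sum_jN_j^{-1}[\![u_j]\!]^2_{r\vee2}\Big)^{1/2}\lesssim\sqrt{L/n}.\qquad∎$$

For lower bounds we use a form of Assouad's lemma that does not require the loss to split over coordinates.

**Lemma 7 (Hypercube bound).** *Let $f_0>0$ be a density. Let $u_1,\dots,u_K$ have disjoint supports and satisfy $\int u_k=0$, $|u_k|\le f_0/2$ and $n\int u_k^2/f_0\le1/16$. Suppose that $f_\epsilon=f_0+\sum_k\epsilon_ku_k\in\mathcal G$ for all signs $\epsilon$. Then, for independent uniform signs,*
$$\mathfrak R_n\ge\tfrac14\,\mathbb E\Big\|\sum_k\epsilon_ku_k\Big\|_* .$$

*Proof.* Draw $\epsilon$ uniformly, then the data from $f_\epsilon$, then a conditionally independent copy $\epsilon'$ from the posterior. By the triangle inequality,
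$$2\mathfrak R_n\ge\mathbb E\Big\|\sum_k(\epsilon_k-\epsilon'_k)u_k\Big\|_* .$$
The supports are disjoint, so the likelihood factorizes over $k$ and the posterior is a product measure. Given the data, the differences $\epsilon_k-\epsilon_k'$ are therefore independent and symmetric. They may be replaced by $\epsilon''_k|\epsilon_k-\epsilon'_k|$, with fresh uniform signs $\epsilon_k''$. Jensen's inequality and the contraction principle give
$$2\mathfrak R_n\ge\min_k\mathbb E|\epsilon_k-\epsilon'_k|\cdot\mathbb E\Big\|\sum_k\epsilon''_ku_k\Big\|_* .$$
Flipping the $k$th sign changes the law of the sample by at most $8n\int u_k^2/f_0\le1/2$ in Kullback–Leibler divergence, hence by at most $1/2$ in total variation. Since $\epsilon'_k$ is a randomized test of $\epsilon_k$, we get $\mathbb P(\epsilon'_k\ne\epsilon_k)\ge1/4$. ∎

### 4.2 Minimax Optimal Rates

*Proof of Theorem 1.* Steps 1 and 2 prove the upper bound in (i), Steps 3 to 5 prove the lower bound, and Step 6 proves (ii).

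For the estimator (2.2), let $e_j=(\widehat\nu^n-\nu)_j$ be the noise and $\delta_j=(\widetilde\nu_n-\nu)_j$ the error. Put $e_j^+=e_j\mathbf 1\{e_j>t_j\}$. Distinguishing whether $e_j>t_j$, and whether a coefficient is kept, gives
$$\delta_j\le3(f_j\wedge t_j)+3e_j^+\quad(j<J),\qquad \delta_j=f_j\quad(j\ge J).\tag{4.4}$$
Bernstein's inequality gives, uniformly in $k\ge2$,
$$\|e_j(x)\|_{L^k(\mathbb P)}\lesssim\sqrt{k\bar f_j(x)N_j/n}+kN_j/n.\tag{4.5}$$

***Step 1: upper bound for $s\ge0$.*** By Lemma 9, $\|f\|_k\lesssim k^{\lambda-1}$ uniformly in $k\ge1$. So (4.5) gives
$$[\![e_j]\!]_k\lesssim k^{\lambda/2}\sqrt{N_j/n}\qquad\text{if }kN_j\lesssim n.\tag{4.6}$$
Put $\varepsilon_n=\sqrt{L^\lambda/n}$. Taking $k=L$ and using $\|e_j\|_\infty\le N_j^{1/L}\|e_j\|_L$, we get
$$\big(\mathbb E\|e_j\|_\infty^L\big)^{1/L}\le C_1\varepsilon_n\sqrt{N_j}\qquad\text{if }N_j\lesssim n/L.\tag{4.7}$$

*(a) The case $b\ge1/2$.* Take $t_j=0$ and $N_J\asymp n/L$. By (4.3), the levels $j\ge J$ contribute $O((L/n)^b)$. If $b>1/2$, the other levels contribute $O(n^{-1/2})$ by (4.1) and (4.6). Here we use $k=r\vee2$ when $r<\infty$, and $k=j+2$ when $r=\infty$. If $b=1/2$ and $q>1$, apply Lemma 6.

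Now let $b=1/2$ and $q=1$. Let $Z$ be the largest number of observations in a cube of $\mathcal D_J$. Since $\|\bar f_J\|_\infty\le N_J^{1/L}\|f\|_L\lesssim L^{\lambda-1}$, the Chernoff bound gives
$$\mathbb EZ\lesssim\log N_J+nL^{\lambda-1}/N_J\lesssim nL^{\lambda-1}/N_J .$$
Every $g$ in the range of $P_J$ satisfies $\sum_ig(X_i)^2\lesssim ZN_J\|g\|_2^2$. Symmetrize with Gaussian multipliers, and apply the Sudakov–Fernique inequality conditionally on the sample. This gives
$$\mathbb E\|P_J(\widehat\nu^n-\nu)\|_*\lesssim n^{-1}\,\mathbb E\sqrt{ZN_J}\;\Gamma_J\lesssim\sqrt{L^{\lambda-1}/n}\;\Gamma_J .\tag{4.8}$$
By the upper bound in Theorem 2, this is at most of the order of the third term of (2.1) when $d=2$. When $d\ne2$ it is $O(\varepsilon_n)$, which is the second term, since $\rho_2=1/2$.

*(b) The case $b<1/2$, $r\le p$.* Take $t_j=0$. If $r<\infty$, then (4.1), (4.3) and (4.6) bound the risk by a multiple of $N_J^{1/2-b}n^{-1/2}+N_J^{-a-b}$. The choice $N_J^{2a+1}\asymp n$ gives $n^{-\rho_1}$. If $r=p=\infty$, use (4.7) and $N_J^{2a+1}\asymp n/L$. This gives $(L/n)^{\rho_1}=(L/n)^{\rho_2}$.

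*(c) The case $b<1/2$, $r>p$.* Define $\zeta$ by either of the equivalent identities
$$\zeta+a+b=(a+\tfrac12)(1-p/r),\qquad \zeta+\tau=(s+\tfrac12)(1-p/r).$$
Since $s<a$, the difference $\rho_1-\rho_2$ has the sign of $\zeta$. Lemma 8(a) gives
$$N_j^{-b}\|f_j\wedge t_j\|_r\le N_j^{-b}t_j^{1-p/r}\|f_j\|_p^{p/r}\lesssim\big(t_j/\sqrt{N_j}\big)^{1-p/r}N_j^\zeta .\tag{4.9}$$

Suppose $\zeta\ge0$. Take $N_J\asymp n/L$ and $t_j=8C_1\varepsilon_n\sqrt{N_j}$. By (4.7), $\mathbb E\|e_j^+\|_\infty\le8^{-L}t_j$, so the noise contributes $O(1/n)$. The levels $j\ge J$ contribute $O((L/n)^\tau)$, and $(L/n)^\tau\le\varepsilon_n^{2\rho_2}$. If $\zeta>0$, then by (4.3) and (4.9) the terms $f_j\wedge t_j$ contribute at most a multiple of
$$\sum_j\min\big(\varepsilon_n^{1-p/r}N_j^\zeta,\ N_j^{-\tau}\big)\lesssim\varepsilon_n^{\tau/(s+1/2)}=\varepsilon_n^{2\rho_2}.$$
If $\zeta=0$, then $r<\infty$ and $\vartheta=1/2$ in Lemma 5. That lemma gives $\varepsilon_n^{1-p/r}=\varepsilon_n^{2\rho_2}$.

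Suppose $\zeta<0$, which forces $r<\infty$. Put $N_*=n^{1/(2a+1)}$ and take $N_J\asymp n$. Set $t_j=0$ if $N_j\le N_*$, and $t_j=\sqrt{N_j/n}\,(N_j/N_*)^{|\zeta|/2}$ otherwise. The levels with $N_j\le N_*$ contribute $O(n^{-\rho_1})$, as in (b). The levels $j\ge J$ contribute $O(n^{-\tau})$, and $\tau\ge\rho_2>\rho_1$. On the remaining levels, (4.9) decreases geometrically and sums to $O(N_*^{-a-b})=O(n^{-\rho_1})$. For a large fixed $k$, (4.6) gives on these levels
$$[\![e_j^+]\!]_r\le t_j^{1-k/r}[\![e_j]\!]_k^{k/r}\lesssim\sqrt{N_j/n}\;N_*/N_j .$$
Multiplied by $N_j^{-b}$, this also sums to $O(n^{-\rho_1})$.

***Step 2: upper bound for $s<0$.*** Put $\sigma=-s\in(0,1]$ and $\eta=\sigma/(2a+\sigma)\in(0,1]$. Then $1/p=a+\sigma$, and $\|f\|_{1/\sigma}\lesssim1$ by Lemma 9. Take
$$t_j=C_0N_j^\sigma\big(N_j^{1-\sigma}/n\big)^{(1+\eta)/2},\qquad J=\min\{j:N_j^{1-\sigma}>n\},$$
with $C_0$ large. For $j<J$ we have $t_j\ge C_0N_j/n$. If $\sigma=1$ then $J=\infty$, but (2.2) is almost surely a finite sum, because cubes with at most one observation are discarded. For $j\ge J$ we have $f_j\lesssim N_j^\sigma\le t_j$, so $\delta_j\lesssim f_j\wedge t_j$.

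For a number $w\ge1$, define the bias and noise scales
$$B_j(w)=N_j^{-a}w^{1/p},\qquad V_j(w)=\sqrt{w^\sigma N_j/n},\qquad m_j(w)=B_j(w)\wedge V_j(w).$$
The threshold is chosen so that, *for every $w$*,
$$t_j=C_0\,V_j(w)^{1+\eta}B_j(w)^{-\eta}.$$
Fix $k=r\vee(2/\sigma)$ if $r<\infty$, and $k=2/\sigma$ if $r=\infty$. The identity has two consequences.

- If $w\ge(N_j^af_j(x))^p$, then $f_j(x)\wedge t_j\lesssim m_j(w)$. Indeed $f_j(x)\le B_j$, and $B_j\wedge t_j\le B_j^{\eta/(1+\eta)}t_j^{1/(1+\eta)}\lesssim V_j$.
- If $w\ge\bar f_j(x)^{1/\sigma}$ and $j<J$, then $\|e_j^+(x)\|_{L^k(\mathbb P)}\lesssim m_j(w)$. Indeed, Lemma 10 with exponent $k$ gives the bound $V_j$. With exponent $k(1+1/\eta)$, together with $e_j^+\le t_j^{-1/\eta}(e_j^+)^{1+1/\eta}$, it gives the bound $t_j^{-1/\eta}V_j^{1+1/\eta}\lesssim B_j$.

With (4.4), these give the pointwise oracle inequality
$$\|\delta_j(x)\|_{L^k(\mathbb P)}\lesssim m_j(w_j(x))\quad\text{for all }j,\qquad w_j:=1+(N_j^af_j)^p+\bar f_j^{\,1/\sigma}.\tag{4.10}$$
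We have $\int w_j\lesssim1$. As $w_j$ is constant on the cubes of $\mathcal D_j$, also $w_j\lesssim N_j$. Hence, for $D>0$ and $l\ge1$,
$$\|w_j^D\|_l\lesssim N_j^{(D-1/l)_+}.\tag{4.11}$$
For $0\le\varrho\le1/2$, the bound $m_j\le B_j^{1-2\varrho}V_j^{2\varrho}$ reads
$$N_j^{-b}m_j(w)\le N_j^{-a-b}w^{1/p}\Big(\frac{N_j^{2a+1}}{n\,w^{2a+\sigma}}\Big)^{\varrho}.\tag{4.12}$$
The power of $w$ here is $D=1/p-\varrho(2a+\sigma)\ge\sigma/2$. Combining (4.10)–(4.12), and using $\|\delta_j\|_\infty\le N_j^{1/k}\|\delta_j\|_k$ when $r=\infty$, we obtain
$$N_j^{-b}\,\mathbb E\|\delta_j\|_r\lesssim N_j^{-a-b}\big(N_j^{2a+1}/n\big)^\varrho\ \vee\ N_j^{-\tau}\big(N_j^{1-\sigma}/n\big)^\varrho .\tag{4.13}$$
Let $\rho=\min(\rho_1,\rho_2,1/2)>0$. Note that $\rho_1-1/2$ has the sign of $b-1/2$. There are four cases.

*(a) The minimum is attained once.* If $\rho=1/2$, take $\varrho=1/2$ in (4.13). The result is $n^{-1/2}$ times a negative power of $N_j$. If $\rho=\rho_1$, take $\varrho=\rho\pm\varepsilon$ with $\varepsilon$ small. The first term of (4.13) is then the larger, and it equals $n^{-\rho}(N_j^{2a+1}/n)^{\pm\varepsilon}$. If $\rho=\rho_2$, the same choice gives $n^{-\rho}(N_j^{1-\sigma}/n)^{\pm\varepsilon}$. Choose the better sign at each level. In all three cases (4.1) gives risk $O(n^{-\rho})$.

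*(b) $\rho_1=1/2\le\rho_2$.* Here $b=1/2$ and $r\vee2\le2/\sigma$. By (4.10), $[\![\delta_j]\!]_{2/\sigma}\lesssim\sqrt{N_j/n}$. Use Lemma 6 for $j\le CL$. For $j>CL$, use (4.13) with $\varrho=0$, which gives a total of $O(n^{-1/2})$ when $C$ is large.

In the last two cases $\sigma<1$. By Doob's inequality, $w=1+\sup_j\bar f_j^{\,1/\sigma}$ then satisfies $\int w\lesssim1$.

*(c) $\rho_1=\rho_2<1/2$.* Subtracting $\rho(1-\sigma)=\tau$ from $\rho(2a+1)=a+b$ gives $\rho(2a+\sigma)=1/p-1/r$. Hence $p<r<\infty$ and $(1+\eta)(1-p/r)=2\rho$. It follows that $t_j=C_0n^{-(1+\eta)/2}N_j^\vartheta$, with $\vartheta$ as in Lemma 5. That lemma gives $\mathcal L((f_j\wedge t_j))\lesssim n^{-\rho}$.

For the noise, use the second consequence above with $w=w(x)$, and (4.12) with $\varrho=\rho\pm\varepsilon$:
$$\Big\|\sum_{j<J}N_j^{-b}e_j^+(x)\Big\|_{L^r(\mathbb P)}\lesssim n^{-\rho}w^{1/r}\sum_j\min_\pm\Big(\frac{N_j^{2a+1}}{n\,w^{2a+\sigma}}\Big)^{\pm\varepsilon}\lesssim n^{-\rho}w(x)^{1/r}.$$
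Integrate the $r$th power and apply (4.2).

*(d) $\rho_2=1/2<\rho_1$.* Here $b>1/2$ and $\sigma/2=b-1/2+1/r$. Since $\mathcal G$ lies in a ball of $L^{1/\sigma}$, we may replace $(\alpha,p)$ by $(0,1/\sigma)$ and use the estimator for that class. Then $w_j\lesssim w\wedge N_j$. If $r<\infty$, (4.10) gives
$$\Big\|\sum_jN_j^{-b}\delta_j(x)\Big\|_{L^r(\mathbb P)}\lesssim n^{-1/2}\sum_jN_j^{1/2-b}(w\wedge N_j)^{\sigma/2}\lesssim n^{-1/2}w(x)^{1/r},$$
and (4.2) gives risk $O(n^{-1/2})$.

If $r=\infty$, then $q=1$ and $b<1$. So either $\beta$ is not an integer, or $d\ge2$. By Lemma 8(d), or Lemma 8(e) with $\gamma=0$, the numbers $|Q|^{1-b}|\theta_Q(\phi)|$ are bounded in weak $\ell^1$. They are therefore bounded in $\ell^{\tilde q}$ for each $\tilde q>1$. Let $\tilde r$ be conjugate to $\tilde q$ and put $\tilde b=b-1/\tilde r$. The last bound says that $\sum_j\|N_j^{\tilde b}\phi_j\|_{\tilde q}^{\tilde q}\lesssim1$, so (4.2) holds with $(\tilde b,\tilde r)$. Choose $\tilde q$ so that $\tilde b>1/2$, and apply the preceding paragraph to $(\tilde b,\tilde r)$.

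***Step 3: sparse lower bound.*** If $\omega\in C_c^\infty((0,1)^d)$ and the cubes $x_k+(0,h)^d$, $k\le K$, are disjoint in $\Omega$, then
$$\Big\|\sum_k\pm\,\omega\Big(\frac{\cdot-x_k}h\Big)\Big\|_{W^{\alpha,p}}\lesssim h^{-\alpha}(Kh^d)^{1/p}.\tag{4.14}$$
For integer $\alpha$ this is a direct computation. The general case follows from $\|g\|_{B^\alpha_{p,1}}\lesssim\|g\|_p^{1-\alpha/l}\|g\|_{W^{l,p}}^{\alpha/l}$, for an integer $l>\alpha$, and $B^\alpha_{p,1}\subset W^{\alpha,p}$. From now on $\omega\ge0$ has integral one, and $c$ denotes a small constant.

Let $-1<s<0$ and $N^{1+s}=n$. Compare the uniform density with
$$1-c/n+(c/n)N\omega(N^{1/d}x).$$
This density lies in $\mathcal G$ by (4.14), and the two laws of the sample are within $c$ in total variation. A constant multiple of $N^{1/q-b}\omega(N^{1/d}x)$ lies in $\mathcal F$ and separates the two densities by order $N^{-\tau}$. Le Cam's method gives $\mathfrak R_n\gtrsim N^{-\tau}=n^{-\rho_2}$.

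Let $s\ge0$, put $H=L^{\lambda-1}$, and fix a small $\varepsilon>0$. We need a density $f_0$ and a cube $Q_0\subset\Omega$ of side $\asymp n^{-\varepsilon}$ such that
$$f_0\ge\tfrac12,\qquad f_0\gtrsim H\ \text{on }Q_0,\qquad\|f_0\|_{W^{\alpha,p}}\le\tfrac12\big(R+\|1\|_{W^{\alpha,p}}\big).\tag{4.15}$$
If $\lambda=1$, take $f_0=1$. Otherwise $\alpha=d/p$ and $1<p<\infty$. Recall that for $0<\alpha<d$ the Bessel kernel $G_\alpha$ is positive, and $G_\alpha(x)\gtrsim|x|^{\alpha-d}$ on bounded sets. With $x_0$ the centre of $\Omega$, set
$$g=G_\alpha*\Big(L^{-1/p}\,|\cdot-x_0|^{-d/p}\,\mathbf 1\{n^{-\varepsilon}\le|\cdot-x_0|\le1\}\Big).$$
Then $\|g\|_{H^{\alpha,p}}\lesssim1$, and $g\gtrsim L^{1-1/p}=H$ within distance $n^{-\varepsilon}$ of $x_0$. Take $f_0=1+c(g-\int_\Omega g)$.

Now let $N^{1+2s}=n/L^\lambda$, and let $\omega_0\in C_c^\infty((0,1)^d)$ be nonzero with integral zero. For small $\varepsilon$, the cube $Q_0$ contains at least $n^\varepsilon$ disjoint cubes of volume $1/N$, with corners $x_k$. The densities
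$$f_0+cN^{-s}\omega_0\big(N^{1/d}(x-x_k)\big)$$
lie in $\mathcal G$. Testing against the same bumps shows that they are pairwise separated by order $N^{-\tau}$. The Kullback–Leibler divergence of each sample law from that of $f_0$ is $\lesssim c^2nN^{-1-2s}/H=c^2L$. Fano's inequality (Tsybakov, 2009, Theorem 2.5) gives $\mathfrak R_n\gtrsim N^{-\tau}=(L^\lambda/n)^{\rho_2}$.

***Step 4: dense and parametric lower bounds.*** Fix two congruent cubes $Q_1,Q_2\subset\Omega$ at positive distance. Split $Q_1$ into cells of side $h$ with corners $x_k$. Put $\omega_k=h^{-d/2}\omega((\cdot-x_k)/h)$, and let $\omega'_k$ be its translate in $Q_2$. If $h^{2\alpha+d}\ge1/n$, then by (4.14), Lemma 7 applies with $f_0=1$ and $u_k=cn^{-1/2}(\omega_k-\omega_k')$. Multiplication by a smooth cutoff equal to one on $Q_1$ and zero on $Q_2$ is bounded on $W^{\beta,q}$. Therefore
$$\mathfrak R_n\gtrsim n^{-1/2}\,\mathbb E\|\Xi\|_*,\qquad\Xi=\sum_k\epsilon_k\omega_k .\tag{4.16}$$
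The test function $ch^{\beta+d/2}\Xi$ shows that $\|\Xi\|_*\gtrsim h^{\beta-d/2}$. Taking $h\asymp n^{-1/(2\alpha+d)}$ gives $n^{-\rho_1}$, and taking $h\asymp1$ gives $n^{-1/2}$.

***Step 5: critical lower bounds.*** Let $\beta=d/2$. In cases (a) and (b) we use (4.16) with $h\asymp n^{-1/(2\alpha+d)}$.

*(a) $1<q<\infty$, or $q=\infty$ and $d$ even.* Put $U=G_\beta*\Xi$. We claim that
$$t\,|\{x\in Q_1:|U(x)|>t\}|\lesssim\|\Xi\|_*\qquad(t>0).\tag{4.17}$$
For $1<q<\infty$, duality gives the stronger bound $\|U\|_r\lesssim\|\Xi\|_*$. For $q=\infty$, the Hahn–Banach and Riesz theorems give $\Xi=\sum_{|\mathbf m|\le\beta}D^{\mathbf m}\mu_{\mathbf m}$, with measures of total variation $\lesssim\|\Xi\|_*$. The operators $D^{\mathbf m}(1-\Delta)^{-\beta/2}$ are of weak type $(1,1)$ by the Mikhlin–Hörmander theorem. Apply this to mollifications of the $\mu_{\mathbf m}$ and pass to the limit to get (4.17).

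For $x\in Q_1$, the Rademacher sum $U(x)$ has variance
$$\sum_k(G_\beta*\omega_k)(x)^2\gtrsim\sum_k\frac{h^d}{(|x-x_k|+h)^d}\gtrsim L .$$
By the Paley–Zygmund inequality, $|U(x)|>c\sqrt L$ with probability at least $c$. Taking expectations in (4.17) gives $\mathbb E\|\Xi\|_*\gtrsim\sqrt L$.

*(b) $q=\infty$ and $d$ odd.* For each dyadic subcube $B$ of $Q_1$ with corner $x_B$ and side $\ell\ge Ch$, let $\phi^B=\ell^\beta\omega((\cdot-x_B)/\ell)$. Every signed sum of these functions has bounded $W^{\beta,\infty}$ norm. Indeed, its derivatives of order at most $\lfloor\beta\rfloor$ are bounded, and those of order $\lfloor\beta\rfloor$ have increments
$$\lesssim\sum_\ell\ell^{1/2}\min(1,|x-y|/\ell)\lesssim|x-y|^{1/2}.$$
Hence $\|\Xi\|_*\gtrsim\sum_B|\int\Xi\phi^B|$. Khintchine's inequality gives $\mathbb E|\int\Xi\phi^B|\gtrsim\ell^{\beta+d/2}=|B|$. Each scale contributes a constant, so $\mathbb E\|\Xi\|_*\gtrsim L$.

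*(c) $q=1$.* If $s<0$, then $\rho_2<1/2$. If $s\ge0$, then $\rho_2=1/2$ and $\lambda\ge1$. So Step 3 already gives the third term of (2.1), unless $d=2$ and $s\ge0$.

In that case take $f_0$ and $Q_0$ from (4.15), and place $Q_1,Q_2$ inside $Q_0$ with sides $\asymp n^{-\varepsilon}$. Let $M\asymp n^\varepsilon$ be an integer. Split $Q_1$ into $M^2$ blocks of side $\ell$, and each block into $M^4$ cells of side $h=\ell/M^2$. For small $\varepsilon$ we have $h^{2\alpha+2}\ge H/n$, so Lemma 7 applies with $u_k=c\sqrt{H/n}\,(\omega_k-\omega_k')$.

For a block $B$, let $Y_B$ be $M^{-2}$ times the sum of the signs of its cells. For a set $A$ of blocks, let $|\partial A|$ be the number of its boundary edges. A slight mollification of the indicator of the union of $A$ has $W^{1,1}$ norm $\lesssim\ell|\partial A|$. Its integral against $\sum_k\epsilon_k(\omega_k-\omega_k')$ is $\ell\sum_{B\in A}Y_B$. Thus
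$$\mathfrak R_n\gtrsim\sqrt{H/n}\ \,\mathbb E\max_{A\ne\emptyset}\frac{|\sum_{B\in A}Y_B|}{|\partial A|}.$$
By the Berry–Esseen bound in Wasserstein distance, the $Y_B$ can be coupled with independent standard Gaussians $g_B$ so that $\mathbb E|Y_B-g_B|\lesssim M^{-2}$. Replacing $Y_B$ by $g_B$ changes the expected maximum by $O(1)$. Lemma 11 now gives $\mathfrak R_n\gtrsim\sqrt{H/n}\,L^{3/4}=L^\kappa/\sqrt n$.

***Step 6: the remaining parameters.*** Steps 3 and 4 did not use the hypotheses of (i). Step 4 gives $\mathfrak R_n\gtrsim1$ if $\alpha+\beta=0$. Step 3 gives the same if $\tau\le0$ and $s>-1$.

There remains $(\alpha,p)=(0,1)$ with $0<\beta\le d/q$, where $\mathcal G$ contains all densities. Unless $(\beta,q)=(d,1)$, the class $\mathcal F$ is unbounded in the supremum norm and bounded in $L^1$. Densities of the form $1-\frac1{2n}+\frac g{2n}$, with $g$ a density, are then arbitrarily far from the uniform density in $d_{\mathcal F}$. Their sample laws are within $1/2$ of the uniform one in total variation, so $\mathfrak R_n=\infty$.

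If $(\beta,q)=(d,1)$, write
$$\phi(x)=\sum_{I\subseteq[d]}(-1)^{|I|}\int\mathbf 1\{x_I\le y_I\}\,\partial_I\phi(y_I,\mathbf 1)\,dy_I,$$
where the coordinates outside $I$ are set to one. We have $\int|\partial_I\phi(y_I,\mathbf 1)|\,dy_I\le\sum_{I'\supseteq I}\|\partial_{I'}\phi\|_1\lesssim1$. So $d_{\mathcal F}(\widehat\nu^n,\nu)$ is at most a constant times the uniform distance between the distribution functions. That distance has expectation $O(n^{-1/2})$, since orthants form a VC class. Step 4 gives the matching lower bound. ∎

### 4.3 Gaussian Width at the Endpoint

*Proof of Theorem 2.* The lower bounds follow from Steps 3 and 5 above, which did not use Theorem 2. Indeed, for $(\alpha,p)=(1,\infty)$ and $N_J\asymp n/L$, (4.3) and (4.8) give $L^\kappa\lesssim\sqrt n\,\mathfrak R_n\lesssim\Gamma_J+o(1)$. We prove the upper bounds in five steps.

***Step 1: odd dimensions and the plane.*** We have $\xi(P_J\phi)=\sum_{j<J}\sum_{Q\in\mathcal D_j}|Q|^{1/2}\theta_Q(\phi)\cdot g_Q$, with standard Gaussian vectors $g_Q$. For odd $d$, Lemma 8(d) gives $\Gamma_J\lesssim\mathbb E\max_Q|g_Q|\lesssim\sqrt J$.

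For even $d$ we use that $\mathbb E\|P_J\xi\|_\infty\lesssim\sqrt{JN_J}$, which gives
$$\mathbb E\sup\big\{\xi(P_Jh):\|h\|_1\le N_J^{-1/2}\big\}\lesssim\sqrt J.\tag{4.18}$$
Let $d=2$. Then $\|\phi-\bar\phi_J\|_1\lesssim2^{-J}$, so by (4.18) it suffices to bound
$$\xi(\bar\phi_J)=2^{-J}\sum_{Q\in\mathcal D_J}g'_Q\,\bar\phi_J(Q),$$
where the $g'_Q$ are independent standard Gaussians. Extend the array $\bar\phi_J(Q)$ by zero to $\mathbb Z^2$. By the Poincaré and trace inequalities, the sum of its absolute differences over lattice edges is $\lesssim2^J$. Decomposing the array into level sets gives
$$\xi(\bar\phi_J)\lesssim\max_{A\neq\emptyset}\frac{|\sum_{Q\in A}g'_Q|}{|\partial A|}.$$
Lemma 11 gives $\Gamma_J\lesssim J^{3/4}$.

***Step 2: reduction to a gradient.*** Let $d\ge4$ be even. Extend each $\phi\in\mathcal F$ to $\mathbb R^d$, with bounded $W^{\beta,1}$ norm and support in a fixed ball $B_0$ (Stein, 1970, Chapter VI). From here on, $k\in\mathbb R^d$ denotes the frequency variable.

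Fix a smooth function $\chi$ equal to one on $[0,2]$ and zero on $[4,\infty)$. Let $S_j$ be the Fourier multiplier $\chi(2^{1-j}|k|)$. For $j\in\mathbb Z$, let $\pi_j$ be the Poisson kernel with Fourier transform $\exp(-2^{-j}|k|)$, so that $\pi_j(x)\asymp2^{jd}(1+2^j|x|)^{-d-1}$. Since $\beta=d/2$,
$$(S_j-S_{j-1})\phi=\sum_{|\mathbf m|=\beta}2^{jd/2}K_{\mathbf m}(2^j\cdot)*\pi_j*D^{\mathbf m}\phi,$$
where
$$\widehat K_{\mathbf m}(k)=\big(\chi(2|k|)-\chi(4|k|)\big)\,e^{|k|}\,\frac{(-\mathrm ik)^{\mathbf m}}{\sum_{|\mathbf m'|=\beta}k^{2\mathbf m'}} .$$
Each $K_{\mathbf m}$ is a real Schwartz function with spectrum in $\{1/2\le|k|\le2\}$.

This formula gives $\|\phi-S_J\phi\|_1\lesssim N_J^{-1/2}$. By (4.18), and by the Sudakov–Fernique inequality for the $L^2$ contraction $P_J$,
$$\Gamma_J\lesssim\sqrt J+\mathbb E\sup_\phi\xi(S_J\phi).$$
The term $\xi(S_0\phi)$ is bounded by $C\sup_{B_0}|S_0\xi|$, which has finite mean. Each $D^{\mathbf m}\phi$ is a first partial derivative of a function in $W^{1,1}$. After relabelling coordinates, it therefore suffices to prove, for $K=K_{\mathbf m}$,
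$$\mathbb E\sup_u\Big|\sum_{j=1}^J\int Z_j\,\partial_1u_j\Big|\lesssim\sqrt J,\qquad Z_j(y)=\xi\big(2^{jd/2}K(2^j(\cdot-y))\big).\tag{4.19}$$
Here $u\in W^{1,1}(\mathbb R^d)$ is supported in $B_0$ and has $\|\nabla u\|_1\le1$. For the rest of this proof, $u_j$ denotes $\pi_j*u$.

***Step 3: the gradient direction changes little across scales.*** Write $\nabla u_j=|\nabla u_j|\,v_j$, with $v_j$ a measurable field of unit vectors. Put $A_j=\|\nabla u_j\|_1\le1$. For $i<j$ we have $\nabla u_i=\pi*\nabla u_j$, where $\pi\asymp\pi_i$ is the Poisson kernel at height $2^{-i}-2^{-j}$. Since $A_i=\int v_i\cdot\nabla u_i$,
$$A_j-A_i=\frac12\iint\pi(y-x)\,|v_j(y)-v_i(x)|^2\,|\nabla u_j(y)|\,dx\,dy .$$
For $m\ge0$, define
$$I_{j,m}=\iint\pi_{j-m-1}(y-x)\,|v_j(y)-v_{j-m-1}(x)|^2\,|\nabla u_j(y)|\,dx\,dy .$$
Telescoping gives
$$\sum_{j=1}^JI_{j,m}\lesssim\sum_{j=1}^J(A_j-A_{j-m-1})\le m+1.\tag{4.20}$$

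***Step 4: the noise is small in narrow sectors.*** For a unit vector $v$, write $k^\perp=k-(k\cdot v)v$. Let $Z^v_{j,m}$ be $Z_j$ filtered by the multiplier $\chi(2^{m-j}|k^\perp|)$. Then $Z_{j,0}^v=Z_j$. Realizing $\xi$ as a random tempered distribution makes these fields jointly smooth in $(v,y)$. With $\nabla_v$ the gradient on the sphere, define
$$W_{j,m}(y)=\sup_{z,v}\frac{|Z^v_{j,m}(z)|+2^{-m}|\nabla_vZ^v_{j,m}(z)|}{(1+2^{j-m}|z-y|)^{1/4}},\qquad\Lambda_m^2=\sup_{y\in B_0}\sum_{j=1}^JW_{j,m}(y)^2 .$$
By definition, $W_{j,m}(y')\le(1+2^j|y-y'|)^{1/4}W_{j,m}(y)$. Hence $\pi_j*W_{j,m}^2\lesssim W_{j,m}^2$. Since $|\nabla u_j|\le\pi_j*|\nabla u|$, we get
$$\sum_{j=1}^J\int W_{j,m}^2|\nabla u_j|\lesssim\Lambda_m^2.\tag{4.21}$$
We claim that
$$\mathbb E\Lambda_m^2\lesssim J(m+1)\,\varsigma_m^2,\qquad\varsigma_m=2^{-m(d-1)/2}.\tag{4.22}$$

By scaling and stationarity, $W_{j,m}(y)$ has the law of $W_{0,m}(0)$. The spectrum of $Z^v_{0,m}$ has volume $\lesssim\varsigma_m^2$, and each derivative of its multiplier in $v$ costs a factor $2^m$. By Plancherel's identity, every derivative of $Z_{0,m}^v(z)$ of fixed order, taken with $\nabla_z$ and $2^{-m}\nabla_v$, has standard deviation $\lesssim\varsigma_m$.

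Call a *patch* the product of a unit cube in $z$ and a spherical cap of radius $2^{-m}$. By Sobolev embedding, the supremum over a patch of the numerator of $W_{0,m}$ has mean $\lesssim\varsigma_m$. By Gaussian concentration, it exceeds $C\varsigma_mt$ with probability at most $e^{-t^2}$, for $t\ge1$. The region where $2^{-m}z$ lies in a given unit cube is covered by $O(4^{md})$ patches. A union bound gives
$$\mathbb P\big(W_{0,m}(0)>C\varsigma_mt\big)\lesssim4^{md}\sum_{z\in\mathbb Z^d}e^{-t^2(1+|z|)^{1/2}}\lesssim4^{md}e^{-t^2}\qquad(t\ge1).$$
So $\mathbb E\exp(2cW_{j,m}(y)^2/\varsigma_m^2)\le C4^{md}$.

The fields $Z_j$ with $j$ even are independent, because their spectra overlap only in null sets. The same holds for $j$ odd. By Cauchy–Schwarz,
$$\mathbb E\exp\Big(c\sum_{j=1}^JW_{j,m}(y)^2/\varsigma_m^2\Big)\le(C4^{md})^J .$$
For $j\le J$, $W_{j,m}$ changes by at most a factor $2^{1/4}$ over distance $2^{-J}$. So, up to a constant, the supremum in $\Lambda_m$ can be taken over $O(2^{Jd})$ points. Summing the exponential moments over these points and applying Jensen's inequality proves (4.22).

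***Step 5: telescoping over sectors.*** Fix a real Schwartz function $\varphi$ with integral one and spectrum in the unit ball. Put $\varphi_i=2^{id}\varphi(2^i\cdot)$, so that $|\varphi_i|\lesssim\pi_i$. With $i=j-m-1$, define
$$T_{j,m}=\iint\varphi_i(y-x)\,Z_{j,m}^{v_i(x)}(y)\,\partial_1u_j(y)\,dy\,dx .$$
Then $T_{j,0}=\int Z_j\partial_1u_j$. Also $\sum_j|T_{j,m}|\lesssim\sqrt J\Lambda_m$ by (4.21), and this bound tends to zero in mean as $m\to\infty$. Since the windows integrate to one, $T_{j,m}-T_{j,m+1}=T'+T''$, where
$$T'=\iint\varphi_i(y-x)\,\big(Z_{j,m}^{v_i(x)}-Z_{j,m+1}^{v_i(x)}\big)(y)\,\partial_1u_j(y)\,dy\,dx,$$
$$T''=\iiint\varphi_i(y-x)\,\varphi_{i-1}(y-x')\,\big(Z_{j,m+1}^{v_i(x)}-Z_{j,m+1}^{v_{i-1}(x')}\big)(y)\,\partial_1u_j(y)\,dy\,dx\,dx' .$$
Put $W=W_{j,m}+W_{j,m+1}$. By the definition of $W_{j,m+1}$, the difference of fields in $T''$ is at most
$$C\,2^mW(y)\big(|v_j(y)-v_i(x)|+|v_j(y)-v_{i-1}(x')|\big).\tag{4.23}$$

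To bound $T'$, fix $x$, put $v=v_i(x)$, and let $F=\varphi_i(\cdot-x)\,(Z^v_{j,m}-Z^v_{j,m+1})$. The second factor has spectrum in $\{2^{j-m}\le|k^\perp|\le2^{j-m+2},\ |k|\le2^{j+1}\}$. So $F$ is a Schwartz function with spectrum in
$$\big\{\tfrac12\le2^{m-j}|k^\perp|\le5,\quad|k\cdot v|\le3\cdot2^j\big\}.$$
Define a vector field $V$ by $\widehat V=k_1k^\perp|k^\perp|^{-2}\widehat F$. Then $\operatorname{div}V=\partial_1F$ and $V\perp v$. Integrating by parts twice and using the orthogonality,
$$\Big|\int F\,\partial_1u_j\Big|=\Big|\int V\cdot\nabla u_j\Big|\le\int|V(y)|\,|v_j(y)-v|\,|\nabla u_j(y)|\,dy .\tag{4.24}$$

Use the rescaled coordinates $(2^{-j}k\cdot v,\ 2^{m-j}k^\perp)$, and multiply the symbol $k_1k^\perp|k^\perp|^{-2}$ by a fixed smooth cutoff that equals one on the set above and vanishes near $k^\perp=0$. The result is $2^m$ times a function whose support and derivatives are bounded uniformly in $j,m,v$. Hence $V=\Phi*F$ for a kernel $\Phi$ with
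$$\int|\Phi(z)|\,(1+2^{j-m}|z|)^{d+2}\,dz\lesssim2^m .$$
Moreover, $|F(y-z)|\lesssim\pi_i(y-x)\,W(y)\,(1+2^{j-m}|z|)^{d+2}$. Therefore
$$|V(y)|\lesssim2^m\,\pi_i(y-x)\,W(y).\tag{4.25}$$

Combine (4.23)–(4.25) with the Cauchy–Schwarz inequality:
$$|T_{j,m}-T_{j,m+1}|\lesssim2^m\,(I_{j,m}+I_{j,m+1})^{1/2}\Big(\int W^2|\nabla u_j|\Big)^{1/2}.$$
Summing over $j$ with (4.20) and (4.21) gives, uniformly in $u$,
$$\sum_{j=1}^J|T_{j,m}-T_{j,m+1}|\lesssim2^m\sqrt{m+1}\,(\Lambda_m+\Lambda_{m+1}).$$
By (4.22), the left side of (4.19) is at most a constant times
$$\sqrt J\sum_{m\ge0}(m+1)\,2^{-m(d-3)/2}.$$
The series converges because $d\ge4$. ∎

## Appendix A. Remaining Proofs

### A.1 Other Theorems and Corollaries

*Proof of Corollary 3.* Step numbers refer to Section 4.2. The proof of (4.14) covers all Besov spaces of positive smoothness. So Steps 3 and 4 apply, with $f_0=1$ and $H=1$ in (4.15). Lemma 8(a) holds on $B^\alpha_{p,\infty}$ by the oscillation estimate in its proof, so (4.1) and (4.3) remain valid.

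Suppose that $s\ne0$ and the minimum is attained once. If $s>0$, the relevant cases of Step 1 use only these facts and the boundedness of $f$.

If $s<0$, only case (a) of Step 2 is needed. Here $\sigma<1$, and the embedding $B^\alpha_{p,\infty}\subset L^{1/\sigma,\infty}$ bounds $w_j$ in weak $L^1$. We still have $w_j\lesssim N_j$. So (4.11) persists, with an extra factor at most $j+1$ when $Dl=1$. For $\rho<1/2$, this equality does not occur at $\varrho=\rho\pm\varepsilon$ with $\varepsilon$ small. For $\rho=1/2$, the geometric decay absorbs the factor.

In the other cases, embed the two balls in balls of $W^{\alpha-\varepsilon,p}$ and $W^{\beta-\varepsilon,q}$. Apply Theorem 1 and use the continuity of $\min(\rho_1,\rho_2,1/2)$ in $(\alpha,\beta)$. ∎

*Proof of Corollary 4.* As in the simple oracle inequality of Liang (2021), the triangle inequality gives, for every $\mu\in\mathcal D_G$,
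$$d_{\mathcal F}(\widetilde\mu_n,\nu)\le d_{\mathcal F}(\mu,\nu)+2d_{\mathcal F}(\widetilde\nu_n,\nu)+1/n .$$
Take expectations and apply Theorem 1. By (4.1) and (4.3), $\mathcal G$ is totally bounded for $d_{\mathcal F}$. For the last assertion, let $\mathcal D_G\subset\mathcal G$ be a finite $1/n$-net. ∎

### A.2 Supporting Lemmas

**Lemma 8 (Coefficients of Sobolev functions).** *Let $\|g\|_{W^{\alpha,p}}\le1$, and put $c_Q=|Q|^{1-a}|\theta_Q(g)|$.*

*(a) $\|g_j\|_p\lesssim N_j^{-a}$.*

*(b) If $p>1$, then $\|\sup_jN_j^ag_j\|_p\lesssim1$.*

*(c) If $1<p<\infty$ and $\alpha>0$, then $\|(\sum_jN_j^{2a}g_j^2)^{1/2}\|_p\lesssim1$.*

*(d) If $p=1$ and $\alpha$ is not an integer, then $\sum_jN_j^a\|g_j\|_1=\sum_Qc_Q\lesssim1$.*

*(e) If $p=1$, $\alpha$ is a positive integer and $\gamma<1-1/d$, then $\sum_{Q:\,c_Q>\varepsilon|Q|^\gamma}|Q|^\gamma\lesssim1/\varepsilon$ for all $\varepsilon>0$.*

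*Proof.* Extend $g$ to $\mathbb R^d$ with comparable norm. Any bounded number of coarse levels is controlled by $\|g\|_{L^1(\Omega)}$. For $j\ge1$, orthogonality to polynomials gives
$$|\theta_Q(g)|\lesssim\inf_P|Q|^{-1}\int_Q|g-P| .$$
For integer $\alpha$, the Poincaré inequality bounds this by a constant times $|Q|^a$ times the average of $|\nabla^\alpha g|$ on $Q$. This gives (a), and Doob's inequality gives (b).

Let $o(x,t)=\inf_Pt^{-d}\int_{|y-x|<t}|g-P|$. For $\alpha>0$, the characterization by oscillations (Triebel, 1992, Section 3.5.1) gives
$$\Big\|\Big(\int_0^1t^{-2\alpha}o(\cdot,t)^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\lesssim\|g\|_{H^{\alpha,p}}\qquad(1<p<\infty),$$
$$\big\|\,t^{-\alpha}\|o(\cdot,t)\|_p\,\big\|_{L^u((0,1),\,dt/t)}\lesssim\|g\|_{B^\alpha_{p,u}}\qquad(1\le p,u\le\infty).$$
We have $g_j(x)\lesssim o(x,t)$ for $\sqrt d\le2^jt\le2\sqrt d$. This proves (c), (d), and the non-integer cases of (a) and (b).

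For (e) we use the following inequality of Cohen, Dahmen, Daubechies and DeVore (2003); see also Li et al. (2024). For $u\in W^{1,1}(\mathbb R^d)$, put $o_Q(u)=|Q|^{-1-1/d}\int_Q\int_Q|u(x)-u(y)|\,dx\,dy$. If $\gamma<1-1/d$, then for all $\varepsilon>0$,
$$\sum_{Q\text{ dyadic}:\ o_Q(u)>\varepsilon|Q|^\gamma}|Q|^\gamma\le C_{d,\gamma}\,\|\nabla u\|_1/\varepsilon .$$
By the Poincaré inequality, $c_Q\lesssim\sum_{|\mathbf m|=\alpha-1}o_Q(D^{\mathbf m}g)$ for $Q\ne\Omega$. This proves (e). ∎

**Lemma 9 (Sobolev and Trudinger embeddings).** *Let $\|g\|_{W^{\alpha,p}}\le1$. If $s<0$, then $\|g\|_{1/|s|}\lesssim1$. If $s>0$, or if $s=0$ and $p\in\{1,\infty\}$, then $\|g\|_\infty\lesssim1$. If $s=0$ and $1<p<\infty$, then $\|g\|_k\lesssim k^{1-1/p}$ uniformly in $k\ge1$.*

These are classical; see Stein (1970), Triebel (1992) and, for the last statement, Strichartz (1972).

**Lemma 10 (Truncated moments).** *For each $k\ge2$ there is a constant $C_k$ such that, for every density $f$ and all $j$ and $x$,*
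$$\mathbb E\big[e_j(x)^k\,\mathbf 1\{e_j(x)>C_kN_j/n\}\big]\lesssim\big(\bar f_j(x)N_j/n\big)^{k/2},$$
*with an implied constant depending on $k$.*

*Proof.* Let $Z$ count the observations in the cube of $\mathcal D_j$ containing $x$, and put $z=\mathbb EZ=n\bar f_j(x)/N_j$. The right side equals $z^{k/2}(N_j/n)^k$. If $z\ge1$, the claim follows from (4.5).

If $z<1$, then $e_j(x)\le C_\psi(Z+1)N_j/n$. Put $l=\lceil k\rceil$ and $C_k=C_\psi l$. The event in the lemma forces $Z\ge l$, and
$$\mathbb E\big[(Z+1)^k\mathbf 1\{Z\ge l\}\big]\lesssim\mathbb E\big[Z(Z-1)\cdots(Z-l+1)\big]\le z^l\le z^{k/2}.\qquad∎$$

**Lemma 11 (Ding and Wirth, 2023).** *Let $(g_x)_{x\in\mathbb Z^2}$ be independent standard Gaussians, and let $|\partial A|$ count the lattice edges with exactly one endpoint in $A$. For $M\ge2$,*
$$\mathbb E\max_{\emptyset\ne A\subseteq\{1,\dots,M\}^2}\frac{|\sum_{x\in A}g_x|}{|\partial A|}\asymp(\log M)^{3/4}.$$

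The lower bound is contained in their Theorem 1.6. For connected sets, the upper bound is their Proposition 2.2 together with the reduction that follows it; they trace this bound to Leighton and Shor and to Talagrand. The maximum over all sets equals the maximum over connected sets, because the sum and the boundary size are both additive over components.
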